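# Consistent data clustering with a sparsely coupled granular magnet

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that super-paramagnetic clustering, the Potts-model method of Blatt, Wiseman and Domany, recovers the cluster tree of the density from which the data are drawn. The result holds for the equilibrium correlations in every dimension $D\ge2$ and for every number of spin states $q\ge3$. For $N$ data points it needs only $C\log N$ neighbors per point, where $C$ does not depend on the depth of the valleys between clusters. This order is optimal. The standard guarantees for neighbor-graph methods require $\varepsilon^{-2}\log N$ neighbors to resolve a valley of depth $\varepsilon$, and we show that robust single linkage is inconsistent with $C\log N$ neighbors, however large $C$ is. We also analyze a deterministic variant, suggested by the limit $q\to\infty$, which runs in almost linear time. With $O(\log N)$ neighbors ($O(\log^3N)$ in the plane) it resolves valleys whose depth is an inverse power of $N$.

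## 1. Introduction

Blatt, Wiseman and Domany (1997) proposed to cluster data by placing a Potts spin on each point, coupling neighbors ferromagnetically, and linking the pairs whose spins are strongly correlated. Their super-paramagnetic clustering (SPC) has found lasting use, notably in spike sorting (Quian Quiroga, Nadasdy and Ben-Shaul 2004). It is supported by experiments, by mean field calculations (Wiseman, Blatt and Domany 1998), and by a connection with kernel density estimation (Murua, Stanberry and Stuetzle 2008). To our knowledge, it has not been proved to find the clusters of the underlying distribution.

The usual standard for such a proof is due to Hartigan (1981). The *clusters* of a density $f$ are the connected components of the sets $\{f\ge\lambda\}$, and together they form the *cluster tree*. A hierarchical method is *consistent* if the following holds for any two components $A,A'$ of such a set: with probability tending to one, the smallest output groups containing the data in $A$ and in $A'$ are disjoint.

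Single linkage is inconsistent for $D\ge2$, and recovers only a fraction of each cluster (Hartigan 1981, Penrose 1995). Robust single linkage first discards the points that have fewer than $K$ close neighbors; HDBSCAN is built on the same hierarchy (Campello, Moulavi and Sander 2013). Chaudhuri, Dasgupta, Kpotufe and von Luxburg (2014) proved that this method, and a mutual-neighbor version of it, resolve a valley of relative depth $\varepsilon$ when
$$K\ge C\,\varepsilon^{-2}D\log N. \tag{1}$$
Their consistency theorem therefore takes $K/\log N\to\infty$. Related methods are adaptive (Steinwart 2015) or attain minimax rates (Wang, Lu and Rinaldo 2019). All of them threshold a local density estimate, whose error must be smaller than the valley depth.

We show that the magnet does not pay the factor $\varepsilon^{-2}$ in (1).

- **SPC is consistent with $K=C\log N$.** Theorem 1 identifies the density level selected by each temperature, and proves that the correlations jump at this level. Corollary 1 deduces consistency.
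- **This order is optimal, and robust single linkage does not attain it** (Proposition 2).
- **A deterministic variant has polynomial resolution on a sparse graph.** One hierarchy, built from edges of length at most $r$, resolves all valleys of width $\sigma$ and depth $\varepsilon$ with $\varepsilon\sigma\ge Cr$ (Theorem 2, Corollary 2). For fixed $\sigma$ and $D\ge3$ it reaches depth of order $(\log N/N)^{1/D}$ with $O(\log N)$ neighbors. Condition (1) asks for about $N^{2/D}$ neighbors at this depth.

The reason is the competition described by Imry and Ma (1975). A droplet of the wrong phase with volume $v$ gains about $v^{1/2}$ from sampling noise, and pays about $v^{1-1/D}$ in surface tension. At a first-order transition the surface tension stays positive, so it suppresses the noise even very close to the critical level.

Section 2 collects facts about the Potts model, and section 3 computes correlations in a nearly uniform magnet. SPC is analyzed in section 4 and compared with other methods in section 5. Section 6 treats the deterministic variant, and section 7 its running time. Two sampling estimates are proved in the appendix.

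## 2. The Potts model

Let $V$ be a finite set of points $X_k\in\mathbb R^D$, carrying spins $s_k\in\{1,\dots,q\}$, with $D\ge2$ and $q\ge3$. Given symmetric couplings $J_{kl}\ge0$ with $J_{kk}=0$ and a temperature $T$, put
$$W_{kl}=J_{kl}/T,\qquad b_k=\sum_lW_{kl}.$$
A configuration has probability proportional to $\exp\sum_{\{k,l\}}W_{kl}\delta_{s_k,s_l}$. The spin–spin correlation is $G_{ij}=P(s_i=s_j)$.

In the random-cluster representation, $G_{ij}=\frac1q+(1-\frac1q)P(i\leftrightarrow j)$. Connection probabilities increase with each coupling, and the bond $kl$ is occupied with probability at most $1-e^{-W_{kl}}$ (Grimmett 2006, chapters 1 and 3). Hence:

- **(P1)** $G_{ij}$ is nondecreasing in every $W_{kl}$.
- **(P2)** $G_{ij}\le\frac1q+b_i$ for $j\ne i$.

The mean field free energy of a probability vector $u\in\mathbb R^q$ is
$$\Phi_b(u)=\sum_\alpha u_\alpha\log u_\alpha-\frac b2|u|^2 .$$
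Its minimizers are known (Ellis and Wang 1990; Costeniuc, Ellis and Touchette 2005). Let
$$\beta_q=\frac{2(q-1)}{q-2}\log(q-1),\qquad g_q=\frac1q+\frac{q-1}q\Big(\frac{q-2}{q-1}\Big)^2 .$$
For $b<\beta_q$ the only minimizer is the uniform vector. For $b>\beta_q$ the minimizers are the permutations of $\frac1q(1+(q-1)m,1-m,\dots,1-m)$, where $m=m(b)$ increases continuously from $m(\beta_q)=\frac{q-2}{q-1}$.

Call a vector *sorted* if its entries are nonincreasing. For $b\ne\beta_q$ there is thus a unique sorted minimizer $u^*$, and
$$|u^*|^2=1/q\quad(b<\beta_q),\qquad |u^*|^2\ge g_q\quad(b>\beta_q).$$
Being an interior critical point, it satisfies $u^*_\alpha\propto e^{bu^*_\alpha}$.

At $b=\beta_q$ both phases are nondegenerate. The Hessian along the simplex is $q-\beta_q$ times the identity at the uniform vector. At the ordered vector its eigenvalues are $q-\beta_q$ and $q(q-1)-\beta_q$. These are positive, because $2\log x<x-1/x$ for $x=q-1>1$.

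Put $\Psi(u)=\Phi_b(u)-\Phi_b(u^*)$. By continuity there are $\varepsilon_0,\rho_0,c_0>0$, depending only on $q$, such that for $0<|b-\beta_q|\le\varepsilon_0$,
$$\Psi(u)\ge c_0|u-u^*|^2\quad\text{if }|u-u^*|\le2\rho_0. \tag{2}$$
By compactness there is then $\kappa=\kappa(q,b)>0$ such that
$$\Psi(u)\ge\kappa|u-u^*|^2\quad\text{for every sorted }u. \tag{3}$$
The constant $\kappa$ vanishes as $b\to\beta_q$, but $c_0$ and $\rho_0$ do not.

## 3. Thermal averages in a nearly uniform magnet

### 3.1 Regular magnets

Write $Q_R=[-R,R)^D$ and $V_R=V\cap Q_R$. Tile space by cubic *cells* of side $1/m_D$, where $m_D$ is the least power of two that is at least $8D$. A magnet is *regular in $Q_R$*, with parameters $K$ and $M$, if:

- **(R1)** Each cell of $Q_R$ contains between $K/M$ and $MK$ points.
- **(R2)** For $k\in V_R$ and all $l$, we have $W_{kl}\le M/K$, and $W_{kl}=0$ if $|X_k-X_l|>1$. Moreover $W_{kl}\ge1/(MK)$ if $l\neq k$ lies in the cell of $k$ or in a cell sharing a face with it.

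In this section $c,C$ denote positive constants depending only on $D,q,M$.

For $S\subset V$, call a cell *black* if more than half of its points belong to $S$. Let $p(S)$ count the faces between black and non-black cells. Let $m(S)$ be the sum, over all cells, of the smaller of the numbers of points in $S$ and outside $S$.

**Lemma 1.** *Suppose the magnet is regular in $Q_{L+2}$. If $S\subset V_L$ and $s=|S|/K$, then*
$$\sum_{k\in S,\,l\notin S}W_{kl}\ \ge\ c\,\big(m(S)+Kp(S)\big)\ \ge\ c'K\min(s,s^{1-1/D}).$$

*Proof.* Pairs within a cell contribute at least $m(S)/(2M^2)$ in total. Each face counted by $p(S)$ contributes at least $K/(4M^3)$. This gives the first inequality.

If $m(S)<|S|/2$, there are at least $s/(2M)$ black cells. The Loomis–Whitney inequality then gives $p(S)\ge(s/2M)^{1-1/D}$. ∎

### 3.2 Stability of the two phases

**Proposition 1.** *There are $\delta_0,C>0$, depending only on $D,q,M$, with the following property. For every $\delta\in(0,\delta_0]$ and every $b$ with $0<|b-\beta_q|\le\varepsilon_0$, there are $L$ and $K_0$ such that, if $K\ge K_0$, the magnet is regular in $Q_{L+2}$, and*
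$$\max_{k\in V_L}|b_k-b|\le\delta,\qquad\sum_{k\in V_L}(b_k-b)^2\le\delta^2K, \tag{4}$$
*then $\big|G_{ij}-|u^*|^2\big|\le C\delta$ for all distinct $i,j\in V_1$.*

The tolerated noise $\delta$ does not shrink as $b$ approaches the transition. Only $L$ and $K_0$ depend on $b$.

Step 1 of the proof is a mean field approximation of a familiar kind (Basak and Mukherjee 2017). The growth argument in step 2 is modeled on the density estimates of Caffarelli and Córdoba (1995). For the homogeneous lattice model with long but finite range, see Gobron and Merola (2007).

*Proof.* Put $I=V_L$ and $n=|I|\le CL^DK$. By (P1), $G_{ij}$ lies between its values in two magnets on $I$. In the *free* one, all couplings leaving $I$ are deleted. In the *wired* one, all spins outside $I$ equal $1$. It suffices to treat these two.

Put $h_k=0$ in the free case and $h_k=\sum_{l\notin I}W_{kl}$ in the wired case. In both cases $h$ vanishes on $V_{L-1}$. For a profile $u=(u_k)_{k\in I}$ of probability vectors, define
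$$F(u)=\sum_{k,\alpha}u_{k\alpha}\log u_{k\alpha}-\frac12\sum_{k,l}W_{kl}\,u_k\cdot u_l-\sum_kh_ku_{k1}.$$
Represent a configuration by the profile $x$ in which $x_k$ is the $s_k$-th basis vector. Its weight is $e^{-F(x)}$.

**Step 1: typical configurations are close to near-minimizers.** Fix $L$, a number $t>0$, and the sites $i,j$. We claim that for large $K$, with probability at least $1-t$, there is a profile $u$, depending on $x$, with
$$F(u)\le\min F+tK,\qquad\Big|\sum_lW_{kl}(x_l-u_l)\Big|\le t\quad(k=i,j). \tag{5}$$

Let $C_L$ denote constants that may also depend on $L$. The matrix $W$, restricted to $I$, has norm at most $C$, and $\operatorname{tr}W^2\le Cn/K\le C_L$.

Given $\zeta\in(0,1)$, let $H\subset\mathbb R^I$ be spanned by $h$, the rows $i$ and $j$ of $W$, and the eigenvectors whose eigenvalues exceed $\zeta$ in absolute value. Then $\dim H\le3+C_L\zeta^{-2}$. Let $P$ be the orthogonal projection onto $H$, applied to each of the $q$ components.

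Since $|Px|\le\sqrt n$, the possible values of $Px$ are covered by disjoint cubes of diameter $\zeta\sqrt n$, whose number is bounded independently of $K$. This divides the configurations into classes. Let $u$ be the uniform average of the class containing $x$. By convexity $|P(x-u)|\le\zeta\sqrt n$, and so $|W(x-u)|\le C\zeta\sqrt n$.

It follows that the energy terms of $F(x)$ and $F(u)$ differ by at most $C\zeta n$. The rows of $W$ have norm at most $CK^{-1/2}$, so the second expression in (5) is at most $C_L\zeta$.

By subadditivity of entropy, a class has at most $\exp(-\sum u_{k\alpha}\log u_{k\alpha})$ members. Its total weight is therefore at most $e^{-F(u)+C_L\zeta K}$. The Gibbs variational principle bounds the partition function below by $e^{-\min F}$. Hence each class with $F(u)>\min F+tK$ has probability at most $e^{-(t-C_L\zeta)K}$. Choosing $\zeta$ small and then $K$ large proves the claim.

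**Step 2: near-minimizers are in a pure phase at the center.** Take $t=\delta^2$ and suppose $F(u)\le\min F+tK$. Sort each $u_k$ to obtain $\bar u_k$. The rearrangement inequality gives $\bar u_k\cdot\bar u_l\ge u_k\cdot u_l$, and also $\bar u_{k1}\ge u_{k1}$. Thus $F(\bar u)\le F(u)$, and
$$\sum_{k,l\in I}W_{kl}\big(|u_k-u_l|^2-|\bar u_k-\bar u_l|^2\big)\le4tK, \tag{6}$$
where every term is nonnegative.

Put $w_k=\bar u_k-u^*$ and $y(R)=K^{-1}\sum_{k\in V_R}|w_k|^2$. For an integer $3\le R\le L-2$, let $w^R$ equal $w$ on $V_R$ and zero elsewhere. Set
$$E_R=\sum_{k\in V_R}\Psi(\bar u_k)+\frac14\sum_{k,l}W_{kl}|w_k^R-w_l^R|^2 .$$
We compare $\bar u$ with the profile $\bar u-w^R$, which equals $u^*$ on $V_R$. Using $-2u_k\cdot u_l=|u_k-u_l|^2-|u_k|^2-|u_l|^2$, we find
$$tK\ge F(\bar u)-F(\bar u-w^R)=E_R-\frac12\sum_{k\in V_R}(b_k-b)\big(|\bar u_k|^2-|u^*|^2\big)-\sum_{k\in V_R,\,l\notin V_R}W_{kl}\,w_k\cdot w_l .$$
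Since $\big||\bar u_k|^2-|u^*|^2\big|\le2|w_k|$, condition (4) and Cauchy–Schwarz bound the middle term by $\delta K\sqrt{y(R)}$. The last sum involves only sites of $V_{R+1}\setminus V_{R-1}$. Therefore
$$E_R/K\le C\big(y(R+1)-y(R-1)\big)+\delta\sqrt{y(R)}+\delta^2. \tag{7}$$

We now bound $E_R$ below in two ways. First, (3) gives $E_R\ge\kappa Ky(R)$.

Second, let $S=\{k\in V_R:|w_k|>2\rho_0\}$, and consider $k\in S$ and $l\notin S$. If $|w^R_l|\le\rho_0$, then $|w^R_k-w^R_l|\ge\rho_0$. Otherwise $l\in V_R$ and $\Psi(\bar u_l)\ge c_0\rho_0^2$ by (2). Since row sums are bounded, the total coupling between $S$ and its complement is at most $CE_R$.

Put $e=E_R/K$. As $D\ge2$, Lemma 1 gives $|S|/K\le C\max(e,e^2)$. By (2) we also have $y(R)\le e/c_0+2|S|/K$. Hence
$$e\ge c_1\min\big(y(R),\sqrt{y(R)}\big),$$
where $c_1\in(0,1]$ does not depend on $b$.

Averaging the two lower bounds and writing $y=y(R)$, we obtain from (7)
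$$\frac\kappa2y+\frac{c_1}2\min(y,\sqrt y)\le C\big(y(R+1)-y(R-1)\big)+\delta\sqrt y+\delta^2 .$$
Take $\delta_0=c_1/4$ and $y_0=(4\delta/c_1)^2$. When $y\ge y_0$, each of the last two terms is at most $\frac{c_1}4\min(y,\sqrt y)$. So if $y(3)\ge y_0$, then
$$y(R+1)\ge(1+c\kappa)\,y(R-1)\qquad(3\le R\le L-2).$$
This exponential growth contradicts $y(L)\le CL^D$ when $L$ is large in terms of $\kappa$ and $\delta$. Fix such an $L$. Then $y(3)\le C\delta^2$.

Together with (6), this gives $\sum_{k,l\in V_3}W_{kl}|u_k-u_l|^2\le C\delta^2K$. Join any two cells of $Q_3$ by a chain of adjacent cells, and average the triangle inequality over one intermediate point in each. By (R1) and (R2),
$$\sum_{k,l\in V_3}|u_k-u_l|^2\le C\delta^2K^2 .$$
Some $k\in V_3$ therefore satisfies $\sum_{l\in V_3}|u_l-u_k|^2+K|w_k|^2\le C\delta^2K$. It follows that, for a permutation $u'$ of $u^*$,
$$\sum_{l\in V_3}|u_l-u'|^2\le C\delta^2K. \tag{8}$$

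**Step 3: the correlation.** By (4), (5), (8) and Cauchy–Schwarz, with probability at least $1-\delta^2$ both local fields $\sum_lW_{il}x_l$ and $\sum_lW_{jl}x_l$ are within $C\delta$ of the same vector $bu'$.

Condition on all spins except $s_i$ and $s_j$. The conditional law of the pair is a Lipschitz function of the two fields and of $W_{ij}\le M/K$; removing the mutual contribution changes each field by at most $M/K$. For fields equal to $bu'$ and $W_{ij}=0$, the two spins are independent with law $u'$, since $u'_\alpha\propto e^{bu'_\alpha}$. They then agree with probability $|u^*|^2$. Averaging over the other spins completes the proof. ∎

## 4. Clustering of data: the algorithm and its consistency

### 4.1 The magnet built from the data

Let $X_1,\dots,X_N$ be independent samples from a continuous density $f\le\Lambda$ on $\mathbb R^D$ that vanishes outside $[0,1]^D$. We analyze the nearest-neighbor version of SPC, with the couplings of Blatt, Wiseman and Domany (1997) and exact thermal averages. It has three stages.

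1. Call two points *neighbors* if each is among the $K$ points nearest to the other. Let $a$ be the mean distance between neighbors, and $\widehat K$ the mean number of neighbors of a point. For neighbors at distance $d_{ij}$, set $J_{ij}=\widehat K^{-1}\exp(-d_{ij}^2/2a^2)$. All other couplings vanish.
2. At temperature $T$, link the neighbors with $G_{ij}>\theta$. The resulting components are the *cores*.
3. Link each point also to its most strongly correlated neighbor, and output the components.

We allow any $\theta\in(1/q,g_q)$. This includes the original choice $\theta=1/2$ for every $q\ge4$. By (P1), the cores at different temperatures are nested.

### 4.2 Locating the ordered regions

Let $v_D$ be the volume of the unit ball. Define
$$\rho(\lambda)=\Big(\frac K{Nv_D\lambda}\Big)^{1/D},\qquad\gamma(s)=D\int_0^1e^{-s^2t^2/2}\,t^{D-1}dt,\qquad T_N(\lambda)=\frac{K\,\gamma(\rho(\lambda)/a)}{\widehat K\,\beta_q}.$$
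The function $T_N$ is strictly increasing and can be computed from the data. It translates density levels into temperatures.

**Theorem 1.** *Let $D\ge2$, $q\ge3$, $\eta>0$ and $0<\lambda_0<\Lambda$. There is $C_1=C_1(D,q,\eta,\lambda_0,\Lambda)$ such that the following holds if $K\ge C_1\log N$ and $K/N\to0$. For every $f$ as above and every $\varepsilon>0$, with probability tending to one, for all $\lambda\in[\lambda_0,\Lambda]$ and all neighbors $i,j$, the correlations at temperature $T_N(\lambda)$ satisfy*
$$f(X_i)\ge\lambda+\varepsilon\ \Longrightarrow\ G_{ij}\ge g_q-\eta,\qquad f(X_i)\le\lambda-\varepsilon\ \Longrightarrow\ G_{ij}\le\frac1q+\eta .$$

In particular, away from the critical level the correlations fall into two separated groups, as Blatt, Wiseman and Domany observed numerically.

The proof uses a sampling estimate. Around a data point $X_i$ with $f(X_i)>0$, introduce *local units*, with origin $X_i$ and unit length $2\rho(f(X_i))$. Let $\nu$ be Lebesgue measure in these units, normalized to give mass $K$ to a ball of radius $1/2$. For a unit lattice cube $z$, put
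$$\Delta_z=\frac1K\sup\big\{\,\big||V\cap E|-\nu(E)\big|:\ E\subset z+[-2,2]^D\text{ convex}\big\}.$$

**Lemma 2.** *For $\delta_1\in(0,1)$ there is $C(D,\delta_1)$ such that the following holds if $K\ge C(D,\delta_1)\log N$ and $K/N\to0$. For any fixed $L$ and $\lambda_1>0$, with probability tending to one,*
$$\sum_{z\subset Q_{L+2}}\Delta_z^2\le\delta_1^2\quad\text{around every }X_i\text{ with }f(X_i)\ge\lambda_1.$$

The constant does not depend on $L$. The proof is in the appendix.

*Proof of Theorem 1.* All events below have probability tending to one. Put $r_N=(K/N)^{1/D}$, and let $R_k$ be the distance from $X_k$ to its $K$-th nearest point.

**Local geometry.** Apply Lemma 2 with $\delta_1$ small in terms of $D$, and take $X_k\in z$. Counting points in balls gives $R_l=\frac12+O(\Delta_z)$ for $l=k$ and for every $X_l$ within distance $1$ of $X_k$. Here we used $\Delta_z\ge1/K$, which follows by taking $E=\{X_k\}$.

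The neighbors of $X_k$ thus include all points within $\frac12-C\Delta_z$, and none beyond $\frac12+C\Delta_z$. In particular they include all points within $1/4$, and none beyond $1$. The Gaussian weight is a mixture of indicators of balls, so
$$\sum_lJ_{kl}=\frac K{\widehat K}\Big(\gamma\big(\rho(f(X_i))/a\big)+O(\Delta_z)\Big). \tag{9}$$
The implied constants depend only on $D$.

**Global normalizations.** We claim that
$$cK\le\widehat K\le K,\qquad cr_N\le a\le Cr_N, \tag{10}$$
with constants depending only on $D$ and $\Lambda$.

The set $\{f<1/2\}$ has probability at most $1/2$, so at least $N/3$ points have $f(X_i)\ge1/2$. Each of them has at least $cK$ neighbors at local distance between $1/8$ and $1/4$. This proves both lower bounds.

No location lies in more than $K$ of the open balls $B(X_k,R_k/2)$. Indeed, among the balls containing it, take the one with largest $R_k$; all the other centers are at distance less than $R_k$ from $X_k$. Hence $\sum R_k^D\le CK$, and Jensen's inequality gives $\sum R_k\le CNr_N$. The total edge length is at most $K\sum R_k$, which gives the upper bound on $a$.

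**Very low density.** By (10), $\widehat KT\ge c'K$ for $T\ge T_N(\lambda_0)$, where $c'$ depends on $D,q,\lambda_0,\Lambda$. Put $\zeta=c'\eta/2$. Choose a constant $s$ such that the Gaussian weight is at most $\zeta$ beyond distance $sr_N$. Then choose $\lambda_1\le\min(\lambda_0,1)/2$ with $4\lambda_1v_Ds^D\le\zeta$.

Suppose $f(X_i)<\lambda_1$ and $N$ is large. By uniform continuity, the expected number of other points within $sr_N$ of $X_i$ is at most $\zeta K/2$. If $C_1$ is large, Chernoff's bound shows that the actual number is at most $\zeta K$ for all such $i$. Then $b_i\le2\zeta/c'=\eta$, and (P2) gives the conclusion for these points.

**The remaining points.** Let $f(X_i)\ge\lambda_1$ and $0<|b-\beta_q|\le\varepsilon_0$. Consider the magnet at temperature
$$T^*=\beta_q\,T_N(f(X_i))/b .$$
By the local geometry and (10), it is regular in $Q_{L+2}$, with $M$ depending only on $D,q,\lambda_1,\Lambda$. By (9), $|b_k-b|\le C\Delta_z$ for $X_k\in z$. Each unit cube contains at most $CK$ points, so (4) holds with $\delta=C\delta_1$.

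Choose $\delta_1$ so small that Proposition 1 has error at most $\eta$. This fixes $C_1$, and so far nothing depends on $\varepsilon$.

Now fix $\varepsilon$. By (10), compactness and strict monotonicity of $\gamma$, there is a deterministic $\varepsilon'\in(0,\varepsilon_0]$ such that
$$\frac{T_N(\lambda'')}{T_N(\lambda')}\ge\frac{\beta_q}{\beta_q-\varepsilon'}\ge\frac{\beta_q+\varepsilon'}{\beta_q}\qquad\text{whenever }\lambda_1\le\lambda',\quad\lambda'+\varepsilon\le\lambda''\le\Lambda .$$
Apply Lemma 2 with the larger of the two values of $L$ that Proposition 1 supplies for $b=\beta_q\pm\varepsilon'$.

If $f(X_i)\ge\lambda+\varepsilon$, take $b=\beta_q+\varepsilon'$. Then $T_N(\lambda)\le T^*$, so Proposition 1 and (P1) give $G_{ij}\ge g_q-\eta$.

If $\lambda_1\le f(X_i)\le\lambda-\varepsilon$, take $b=\beta_q-\varepsilon'$. Then $T_N(\lambda)\ge T^*$, and they give $G_{ij}\le1/q+\eta$. ∎

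### 4.3 Recovering the data clusters

**Corollary 1.** *Choose $\eta$ with $1/q+\eta<\theta<g_q-\eta$, and $K$ as in Theorem 1. Let $A,A'$ be distinct components of $\{f\ge\lambda\}$, with $\lambda>\lambda_0$. With probability tending to one, there is a temperature at which the data in $A$ lie in one core and the data in $A'$ lie in another. Stage 3 does not merge these cores. In particular, the hierarchy of cores is consistent for all clusters above level $\lambda_0$.*

If $K/\log N\to\infty$, the restriction on the level disappears.

*Proof.* As $\varepsilon\downarrow0$, the components of $\{f\ge\lambda-4\varepsilon\}$ containing $A$ form a decreasing family of compact connected sets. Their intersection is connected, so it equals $A$. We can thus fix $\varepsilon$, with $\lambda-4\varepsilon\ge\lambda_0$, for which $A$ and $A'$ lie in different components of that set. Take $T=T_N(\lambda-2\varepsilon)$.

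By Theorem 1, both ends of every link have $f>\lambda-3\varepsilon$. Links therefore have length $O(r_N)$ and, viewed as segments, lie in $\{f\ge\lambda-4\varepsilon\}$. No core meets both $A$ and $A'$.

Next, every point with $f\ge\lambda-\varepsilon$ is linked to all its neighbors. Join two data points of $A$ by a chain $x_0,\dots,x_n$ in $A$ with steps $o(r_N)$. Given a data point within local distance $1/8$ of $x_p$, choose a new one in the cell containing $x_{p+1}$; this is possible by (R1). Cells have diameter below $1/10$, so the two data points coincide or are neighbors. The local unit changes by a factor $1+o(1)$, so the new point is within $1/8$ of $x_{p+1}$ in its own units. All these points have $f\ge\lambda-o(1)$, and we obtain a linked path. The same argument applies to $A'$.

Finally, stage 3 adds no link from a point that is already linked, and at most one from each other point. A component made of $n$ previously unlinked points and $m$ nontrivial cores needs $n+m-1$ new links. At most $n$ are available, so $m\le1$. The cores meeting $A$ and $A'$ are nontrivial, so they stay separate. ∎

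## 5. Comparison with other methods

At scale $s$, robust single linkage keeps the points whose ball of radius $s$ contains at least $K$ data points. It links the kept points that are within distance $\alpha s$ of each other, for a fixed $\alpha\ge1$.

**Proposition 2.**

(a) *There is $c(D)>0$ such that the following holds if $1\le K\le c(D)\log N$. With probability tending to one, any given ball on which $f>0$ contains a component of the neighbor graph with at most $K+1$ points. Hence no method that links only neighbors can collect the data of a cluster with nonempty interior into one group.*

(b) *For every $C\ge4^D$ there is a smooth density $f\le2$ on $[0,1]^D$, with two components $A,A'$ of $\{f\ge1\}$, for which robust single linkage with $K=\lceil C\log N\rceil$ fails. With probability tending to one, its smallest groups containing the data in $A$ and in $A'$ intersect.*

Logarithmic connectivity scales for these graphs are classical (Brito, Chávez, Quiroz and Yukich 1997). By Corollary 1, SPC succeeds on the densities in (b) with the same $K$, for all large $C$.

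*Proof.* Conditioning a Poisson process of intensity $Nf$ to have $N$ points gives the sample, and multiplies probabilities by at most $3\sqrt N$.

(a) Pass to a smaller ball on which $f$ varies by at most a factor two. Pack it with $N^{1-o(1)}$ disjoint balls of radius $4s$, where a ball of radius $s$ has mean count between $K$ and $2K$.

In the Poisson process, each ball independently has probability at least $e^{-C(D)K}\ge N^{-1/2}$ of containing exactly $K+1$ points, all within $s$ of its center. Such points have no neighbors outside their group. The probability that no ball has this property is at most $\exp(-N^{1/2-o(1)})$.

(b) Let $I(t)=t-1-\log t$. Choose $t>1$ and then $\zeta>0$ such that
$$t'>1\quad\text{and}\quad1/D<CI(t')<1\qquad\text{for all }t'\in[t(1-\zeta),\,t(1+\zeta)^{D+1}].$$
Take $f$ with $|f-1|\le\zeta$ on $[\frac14,\frac34]^D$, such that $\{f\ge1\}$ meets this cube in two disjoint interior balls $A,A'$. Define $s$ by $Nv_Ds^D=tK$.

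Pack $A$ with $N^{1-o(1)}$ disjoint balls of radius $(1+\zeta)s$. In the Poisson process, a ball of mean count $t'K$ has probability $N^{-CI(t')-o(1)}$ of containing exactly $K-1$ points, at least one of them within $\zeta s$ of its center. That point is not kept at scale $s$. Since $CI(t')<1$, such a point exists except with probability $\exp(-N^c)$.

Next, place $N^{1/D+o(1)}$ balls of radius $s/4$, at spacing at most $s/2$, along the segment joining the centers of $A$ and $A'$. Each is empty with probability at most $e^{-K4^{-D}}\le1/N$. By Chernoff's bound, the expected number of their points that are not kept is at most
$$N^{1/D-CI(t(1-\zeta))+o(1)}\to0 .$$
Thus $A$ is already linked to $A'$ at scale $s$, before all the data in $A$ have been kept. ∎

## 6. A deterministic method suggested by large $q$

### 6.1 The ordered set

Now join all pairs of points at distance at most $r$, with unit couplings, and put $K=Nv_Dr^D$. Write $e(U)$ for the number of edges inside $U$, and $e(S,S')$ for the number between disjoint sets $S,S'$.

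Consider the configurations in which $U$ takes state 1 and the remaining spins take distinct other states. For large $q$ and $\tau=T\log q$, their total weight is asymptotically $q^{N+(e(U)-\tau|U|)/\tau}$. This motivates the following algorithm.

1. For each $\tau$, find the largest set $U_\tau$ maximizing $h_\tau(U)=e(U)-\tau|U|$.
2. Output the components of the graph induced on $U_\tau$.

The sets $U_\tau$ form the known dense-subgraph decomposition (Goldberg 1984; Tatti and Gionis 2015). Large-$q$ Potts models were related to submodular optimization by Anglès d'Auriac, Iglói, Preissmann and Sebő (2002). What we add is a statistical guarantee. It is not automatic: the similar-looking $k$-core decomposition converges to a function other than the density (Aamari, Arias-Castro and Berenfeld 2021).

The set $U_\tau$ grows when $\tau$ decreases or points are added. To see this, let $U$ be a maximizer for $(V,\tau)$, and $U'$ one for $(V',\tau')$, with $V\subset V'$ and $\tau'\le\tau$. Supermodularity of $e$ gives
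$$h_{\tau'}(U\cup U')-h_{\tau'}(U')\ge h_\tau(U)-h_\tau(U\cap U')\ge0,$$
so $U\cup U'$ is also a maximizer for $(V',\tau')$. This also shows that a largest maximizer exists.

### 6.2 Resolution at finite sample size

**Theorem 2.** *Let $D\ge2$ and $0<\lambda_0<\Lambda$. There is $C_2=C_2(D,\lambda_0,\Lambda)$ with the following property. Let $f$ be any density on $[0,1]^D$, and suppose*
$$K\ge C_2\log N\quad(D\ge3),\qquad K\ge C_2\log^3N\quad(D=2). \tag{11}$$
*With probability at least $1-1/N$, the following hold for all $x\in\mathbb R^D$, $\lambda\in[\lambda_0,\Lambda]$ and $\sigma\in[C_2r,1]$.*

(a) *If $f\ge\lambda$ on $B(x,\sigma)$, then $B(x,r/4)$ contains a data point, and all data in $B(x,r)$ belong to $U_\tau$ for $\tau=\frac K2(\lambda-C_2r/\sigma)$.*

(b) *If $f\le\lambda$ on $B(x,\sigma)$, then no data point in $B(x,r)$ belongs to $U_\tau$ for $\tau=\frac K2(\lambda+C_2r/\sigma)$.*

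In the next lemma, proved in the appendix, lengths are in units of $r$. Constants in this section depend only on $D,\lambda_0,\Lambda$.

**Lemma 3.** *Let $\lambda\in[\lambda_0/2,2\Lambda]$, and let $L$ be a power of two with $L^D\le N$. Suppose $V$ agrees in $Q_{L+3}$ with a homogeneous Poisson process having mean $\lambda K$ in a ball of radius 1. Put $\xi_k=\deg(k)-\lambda K$. Under (11), with $C_2$ large, the following hold with probability at least $1-N^{-5}$:*

- *The adjacency matrix divided by $K$ is regular in $Q_{L+2}$, with $M=M(D,\lambda_0,\Lambda)$.*
- *$|\xi_k|\le\lambda K/10$ on $V_{L+1}$.*
- *$\big|\sum_{k\in S}\xi_k\big|\le\frac12e(S,V\setminus S)$ for every $S\subset V_L$.*

*Proof of Theorem 2.* **Uniform density.** Work on the event of Lemma 3, with $L\ge8$. Put $\varepsilon=C_0/L$, where $C_0$ is a large constant. Let $Y$ be either $V\setminus U_\tau$ with $\tau=\frac K2(\lambda-\varepsilon)$, or $U_\tau$ with $\tau=\frac K2(\lambda+\varepsilon)$. We show that $Y\cap V_2$ is empty.

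For $R\le L-1$, put $S=Y\cap V_R$ and $y(R)=|S|/K$. Adding $S$ to $U_\tau$ in the first case, or removing it in the second, cannot increase $h_\tau$. Since $2e(S)=\sum_S\deg(k)-e(S,V\setminus S)$, this says
$$\tfrac12e(S,V\setminus S)+\tfrac12\varepsilon K|S|\pm\tfrac12\sum_{k\in S}\xi_k\le e(S,Y\setminus S).$$
By Lemma 3 the signed term is at most half the first term in absolute value. The right side is at most $CK^2(y(R+1)-y(R))$, where $y(L)$ is defined in the same way. Lemma 1 now gives
$$y(R+1)-y(R)\ge c\min\big(y(R),y(R)^{1-1/D}\big)+c\,\varepsilon\,y(R). \tag{12}$$

Suppose $Y$ contains a point $k\in V_2$. By optimality under moving $k$ alone, it has at least $\deg(k)-\lambda K/2$ neighbors in $Y$ in the first case, and at least $\tau$ in the second. So $y(3)\ge c$.

The first term of (12) then increases $y(R)^{1/D}$ by at least a positive constant at each step. Thus $y(L/2)\ge cL^D$. Using the second term for the remaining $L/2$ steps gives
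$$y(L)\ge cL^D(1+c\varepsilon L/2).$$
For large $C_0$ this contradicts the bound $y(L)\le CL^D$ from (R1).

**General density.** Replace the sample by a Poisson process of intensity $Nf$. Consider cubes $x_0+rQ_{L+3}$, where $x_0\in r\mathbb Z^D$ is within distance $Cr$ of the unit cube and $L\le1/r$ is a power of two. Consider also levels $\lambda'$ on a grid of mesh $r$ in $[\lambda_0/2,2\Lambda]$. There are at most $N^3$ such choices.

If $f\ge\lambda'$ on the cube, thin the process there to intensity $N\lambda'$. If $f\le\lambda'$, add independent points to reach that intensity. Monotonicity of $U_\tau$ transfers the conclusion for uniform density to the original points in $x_0+rQ_2$: inclusion in the first case, exclusion in the second. In the first case (R1) also shows that every cell is occupied.

After a union bound and conditioning on $N$ points, the failure probability is at most $3\sqrt N\,N^3N^{-5}\le1/N$. Here $N$ may be assumed large, since otherwise (11) makes the range of $\sigma$ empty.

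Given $x,\sigma,\lambda$, take the nearest $x_0$ and the largest $L$ whose cube fits in $B(x,\sigma)$. Then $L\ge c\sigma/r$ and $B(x,r)\subset x_0+rQ_2$. Round $\lambda$ to the grid, downward for (a) and upward for (b). The total loss in level is at most $C_0/L+r\le C_2r/\sigma$. ∎

**Corollary 2.** *Work on the event of Theorem 2, with $\sigma\in[C_2r,1]$ and $\lambda_0\le\lambda-\varepsilon<\lambda\le\Lambda$. Let $A,A'$ be connected sets with $f\ge\lambda$ within distance $\sigma$ of them. Suppose every path from $A$ to $A'$ meets a set $\Sigma$ with $f\le\lambda-\varepsilon$ within distance $\sigma$ of it. If*
$$\varepsilon\sigma\ge2C_2r,$$
*then at $\tau=\frac K2(\lambda-\varepsilon/2)$ the data in $A$ lie in one output cluster and the data in $A'$ lie in another.*

*Proof.* Join two data points of $A$ by a chain in $A$ with steps at most $r/2$. Part (a) supplies a point of $U_\tau$ within $r/4$ of each member of the chain, and these form a path in the graph. The same holds for $A'$.

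A graph path from $A$ to $A'$, drawn with straight segments, meets $\Sigma$. It thus has a vertex within $r$ of $\Sigma$, and by (b) this vertex is not in $U_\tau$. ∎

Apart from the use of absolute depth, this is the separation condition of Chaudhuri et al. (2014).

If $f$ is Hölder with exponent $\alpha\le1$, taking $\sigma=r^{1/(1+\alpha)}$ shows that every valley of depth at least $Cr^{\alpha/(1+\alpha)}$ is resolved, with $C$ depending also on the Hölder constant. In the plane, the smallest $K$ allowed by (11) gives depth of order
$$(\log^3N/N)^{\alpha/(2\alpha+2)} .$$
Up to the logarithm, this is the minimax rate of Wang, Lu and Rinaldo (2019). One graph attains it for all $\alpha\le1$ at once.

## 7. Complexity and computational overhead

Fix $D$ and assume $f\le\Lambda$. Sorting the points into a grid builds the graph of section 6, which has $O(NK)$ edges in expectation, in expected time $O(NK+N\log N)$.

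**One temperature.** Since
$$h_\tau(U)=\sum_{k\in U}\big(\tfrac12\deg(k)-\tau\big)-\tfrac12e(U,V\setminus U),$$
finding $U_\tau$ is a minimum cut problem. On a graph with $m$ edges and polynomially bounded integer capacities, such a problem can be solved deterministically in time $m^{1+o(1)}$ (van den Brand et al. 2023).

**All temperatures.** The set $U_\tau$ changes only at fractions in $[0,N]$ with denominator at most $N$. A grid of mesh $1/(2N^2)$ therefore finds all the distinct sets. We search it by the standard bisection for parametric cuts (Hochbaum 2001).

Once $U_{\tau_1}$ and $U_{\tau_2}$ are known, with $\tau_1<\tau_2$, only the points of $U_{\tau_1}\setminus U_{\tau_2}$ are undecided in between. Intervals with no such points are dropped. In each of the $O(\log N)$ rounds the undecided sets are disjoint, so the subproblems have total size $O(N+m)$. A union–find pass then gives the components.

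With $K$ of the order in (11), the whole hierarchy is computed in expected time $N^{1+o(1)}$.

## 8. Discussion

The magnet pools information over distances much longer than its interaction range. Near the critical level, Proposition 1 uses a box of $L$ interaction lengths, but the algorithm never needs to know $L$. One could imitate this by averaging degrees over many steps in the graph. That, however, brings back a large bandwidth, which must be chosen.

The results have three limitations.

- Theorem 1 is asymptotic and concerns exact thermal averages. It does not bound the running time of Swendsen–Wang sampling, which can be very slow at a first-order transition (Gore and Jerrum 1999). Theorem 2 is the version with a proved running time.
- The gain is in the sparsity of the graph and in not having to match $K$ to $\varepsilon$. For $D\ge3$, robust single linkage with a much larger, well chosen $K$ needs fewer samples than Corollary 2 does.
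- Our constants are not optimized and grow with $D$. We make no claim about very high dimensions, or about the small fixed values of $K$ used in practice.

## Appendix: Fluctuations of the sample

### Proof of Lemma 2

Condition on $X_i$. In local units, divide $Q_{L+4}$ into small cubes $\omega$ of side $1/m$, with $m$ a large fixed integer. Let $n_\omega$ count the other data points in $\omega$, and let $\mu_\omega$ be its mean. Uniform continuity gives $\mu_\omega=(1+o(1))\nu(\omega)$, uniformly over $f(X_i)\ge\lambda_1$. Put
$$H=\sum_\omega\big(\sqrt{n_\omega}-\sqrt{\mu_\omega}\big)^2 .$$
A multinomial outcome has probability at most $\exp(-(N-1)\,\mathrm{KL})$, where KL is the relative entropy of its frequencies. Relative entropy dominates the sum of the squared differences of square roots. So each count vector has probability at most $e^{-H}$, and for any $\delta_2>0$,
$$P(H>\delta_2^2K)\le e^{-\delta_2^2K/2}\prod_\omega\sum_{n\ge0}e^{-(\sqrt n-\sqrt{\mu_\omega})^2/2}\le K^{O(1)}e^{-\delta_2^2K/2}.$$
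The exponent $O(1)$ depends only on $D,L,m$. If $K\ge4\delta_2^{-2}\log N$, a union bound shows that $H\le\delta_2^2K$ around all the relevant points, with probability tending to one.

Let $H_z$ be the part of $H$ that comes from $z+[-2,2]^D$. Then $\sum_zH_z\le5^DH$. For $\delta_2\le1$, Cauchy–Schwarz bounds $\sum|n_\omega-\mu_\omega|$ over this region by $C\sqrt{KH_z}$. The small cubes meeting the boundary of a convex subset of the region have $\nu$-mass at most $CK/m$. Hence
$$\Delta_z\le C\sqrt{H_z/K}+C/m+o(1),$$
and
$$\sum_z\Delta_z^2\le C\delta_2^2+CL^D/m^2+o(1),$$
where $C$ depends only on $D$. Take $\delta_2=c(D)\delta_1$, and then $m$ large in terms of $L$ and $\delta_1$. ∎

### Proof of Lemma 3

Bounding discrepancy by perimeter through dyadic cubes follows Laczkovich (1992).

Poisson tail bounds and the Mecke formula give (R1) and
$$\max_{V_{L+1}}|\xi_k|\le C\sqrt{K\log N}\le\lambda K/10,$$
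with failure probability at most $\frac12N^{-5}$. Condition (R2) is immediate.

For a union $Q$ of cells, let $\xi(Q)=\sum_{X_k\in Q}\xi_k$, and let $|Q|$ be its number of cells. For a single cell $z\subset Q_L$, the Mecke formula gives $E\xi(z)=0$. If $n_z$ is the number of points in $z$, then
$$|\xi(z)|^p\le n_z^{p-1}\sum_{X_k\in z}|\xi_k|^p .$$
A Poisson variable $Z$ with mean $\mu$ satisfies $\|Z-\mu\|_p\le C(\sqrt{\mu p}+p)$. The Mecke formula and Cauchy–Schwarz therefore yield
$$\|\xi(z)\|_p\le CK^{3/2}\sqrt p\qquad(2\le p\le K).$$

The cells split into a bounded number of classes, within each of which the $\xi(z)$ are independent. For even $p\le K$, symmetrize the sum over a class, expand its $p$-th power, and compare each term with Gaussian moments. This gives
$$\|\xi(Q)\|_p\le CK^{3/2}\sqrt{p|Q|}.$$
Take $p$ to be a large constant times $\log N$, as (11) permits. By Markov's inequality and a union bound, with failure probability at most $\frac12N^{-5}$, every dyadic subcube $Q$ of $Q_L$ made of cells satisfies
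$$|\xi(Q)|\le B\sqrt{|Q|},\qquad B=CK^{3/2}\sqrt{\log N}. \tag{13}$$

Fix $S\subset V_L$, and let $\chi$ be the indicator of its black cells. Then
$$\Big|\sum_{k\in S}\xi_k-\sum_z\chi(z)\xi(z)\Big|\le Cm(S)\sqrt{K\log N}.$$
Write $\chi_Q$ for the average of $\chi$ on a dyadic cube $Q$, and $Q'$ for the parent of $Q$. Telescoping gives
$$\sum_z\chi(z)\xi(z)=\chi_{Q_L}\,\xi(Q_L)+\sum_{Q\ne Q_L}(\chi_Q-\chi_{Q'})\,\xi(Q).$$
If there are $n$ black cells, (13) and Loomis–Whitney bound the first term by $B\sqrt n\le Bp(S)$.

Suppose $Q$ has $2^j$ cells on a side. The discrete $L^1$ Poincaré inequality on $Q'$ bounds $|\chi_Q-\chi_{Q'}|$ by $C2^{j(1-D)}$ times the number of faces inside $Q'$ that separate black from non-black cells. By (13), all cubes of this size together contribute at most $CB\,2^{j(1-D/2)}p(S)$.

The sum over $j$ of $2^{j(1-D/2)}$ is at most $\Gamma$, where $\Gamma=C$ for $D\ge3$ and $\Gamma=C\log N$ for $D=2$. By Lemma 1,
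$$\Big|\sum_{k\in S}\xi_k\Big|\le C\,\Gamma\sqrt{K\log N}\,\big(m(S)+Kp(S)\big)\le C\,\Gamma\sqrt{\frac{\log N}K}\;e(S,V\setminus S).$$
Under (11), with $C_2$ large, the last coefficient is at most $1/2$. ∎
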